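\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}

\theoremstyle{definition}
\newtheorem{Defs}[The]{Definitions}
\newtheorem{Nots}[The]{Notations}
\newtheorem{Ex}[The]{Example}

\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\Bbbk}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\wm}{w_{\max}}
\newcommand{\om}{\varpi}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\RR}{\Gamma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fl}{F\ell}
\newcommand{\proj}{\operatorname{pr}}

\begin{document}

\title[Elementary SMT for desingularized Richardson varieties]
{An elementary proof of Standard Monomial Theory for desingularized
Richardson varieties of type A}
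\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\RR$ be the fibre over $w_0B$ of the last projection of a Bott-Samelson
variety of $GL(n)$. Balan proved that, for a very ample line bundle on the
Bott-Samelson variety, the standard monomials that are nonzero on $\RR$ form a
basis of the sections over $\RR$, and he described them combinatorially. We
give a short proof, valid in every characteristic, in which a section is
expanded by repeated division by Pl\"ucker coordinates. It uses no higher
cohomology and no earlier standard monomial theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Standard Monomial Theory (SMT) seeks explicit bases for the sections of line
bundles on flag varieties, chosen so that they behave well under restriction to
natural subvarieties. Its model is Hodge's basis for the Grassmannian
\cite{Ho}. The theory was built for classical groups by Lakshmibai, Musili and
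Seshadri (see \cite{LS}), and in general by Littelmann \cite{Li}. It also covers
Richardson varieties \cite{LL,BL} and Bott-Samelson varieties \cite{LM,LLM}.

Balan \cite{Ba} treated a family that links the last two. Let $G=GL(n,\F)$, with
$n\ge2$ and $\F$ algebraically closed of any characteristic. A word
$\bi=i_1\dots i_r$ in the letters $1,\dots,n-1$ defines a Bott-Samelson variety
$Z_\bi$ with a projection to $G/B$. Let $\RR_\bi$ be its fibre over $w_0B$. If
$v\le w$ and $\bi$ is a reduced word for $w$ followed by the reverse of a
reduced word for $w_0v$, then $\RR_\bi$ is Brion's desingularization \cite{Br}
of the Richardson variety $X_w^v$. The varieties $\RR_\bi$ are also known as
brick manifolds \cite{Es}.

Each $\bm\in\Z_{\ge0}^r$ gives a line bundle $L_{\bi,\bm}$ on $Z_\bi$, and $\bm$
is called \emph{regular} if all its entries are positive. Lakshmibai and Magyar
\cite{LM} found a basis of $H^0(Z_\bi,L_{\bi,\bm})$ made of products $p_T$ of
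Pl\"ucker coordinates. The tableaux $T$ that occur, called standard, are those
that admit a \emph{lifting}, which is a certain decreasing chain of subwords of
$\bi$ (see Section~\ref{sec-tableaux}). Our purpose is to give an elementary
proof of the following result, for an arbitrary word $\bi$.

\begin{The}[Balan \cite{Ba}]\label{main}
Let $\bm$ be regular. The standard monomials $p_T$ of shape $(\bi,\bm)$ whose
restriction to $\RR_\bi$ is nonzero form a basis of $H^0(\RR_\bi,L_{\bi,\bm})$.
They are exactly those for which $T$ has a lifting all of whose members contain
a reduced word for $w_0$.
\end{The}

Tableaux with such a lifting are called \emph{$w_0$-standard}. As in \cite{Ba},
there are three things to prove.
\begin{enumerate}
\item The $w_0$-standard monomials are linearly independent on $\RR_\bi$. In
\cite{Ba} this is shown on unions of subvarieties, starting from SMT for
Richardson varieties. Here neither is needed, because the first column of a
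tableau singles out one subvariety to restrict to.
\item The other standard monomials vanish on $\RR_\bi$. In \cite{Ba} this goes
through positroid varieties and an algorithm for maximal coset representatives.
We use a remark from linear algebra and one short induction in $S_n$.
\item The $w_0$-standard monomials span. This is the longest part of \cite{Ba}.
It joins $Z_\bi$ to $\RR_\bi$ by a chain of hypersurfaces, finds their local
equations, and carries projective normality and cohomology vanishing along the
chain. We replace all of this by long division. A Pl\"ucker coordinate has
degree at most one in each variable of a Bott-Samelson chart, so it is
squarefree, and divisibility by it can be tested on points.
\end{enumerate}
Apart from basic algebraic geometry, we assume only the textbook facts
(F1)--(F4) of Section~\ref{sec-geometry}. In particular we do not assume the
basis theorem of \cite{LM}, whose proof there rests on vanishing theorems of
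Kumar and Mathieu. It comes out of the same argument (Remark~\ref{rem-LM}).

Several ingredients are adapted from earlier work, although we prove them all.
The product decomposition in Lemma~\ref{division} is from \cite[\S1]{Ba}, where
it is credited to a referee; compare \cite[Lemma~1]{BL}. Squarefreeness is a
form of the fact that the multiplicities in Chevalley's formula for a
fundamental weight are $0$ or $1$ in type~A. Lemma~\ref{deodhar}(1) is due to
Deodhar (see \cite[Lemma~11]{LLM}). Lemma~\ref{deodhar}(2) and its use in
Section~\ref{sec-vanishing} simplify Balan's argument with optimal liftings
\cite[\S4]{Ba}. Lemma~\ref{recursion} is a variant of
\cite[Lemmas~2 and~3]{LM}, and Section~\ref{sec-independence} follows the
classical pattern of \cite[\S3]{LM} and \cite[\S3]{Ba}. The division procedure
is close in spirit to the Pieri--Chevalley filtrations of \cite{LS,LiS,LL}. Our
contribution is to carry it out directly on $\RR_\bi$, with no basis or
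straightening relation known in advance.

Section~\ref{sec-geometry} contains two geometric lemmas and
Section~\ref{sec-tableaux} two combinatorial ones. Steps (1), (2) and (3) occupy
Sections~\ref{sec-independence}, \ref{sec-vanishing} and~\ref{sec-basis}.

\section{Bott-Samelson varieties and their fibres}\label{sec-geometry}

\begin{Nots}
Write $[k]=\{1,\dots,k\}$. Let $B\subset G$ be the upper triangular subgroup and
$U$ its unipotent radical. We identify $G/B$ with the variety $\Fl(n)$ of flags
$F=(F^1\subset\dots\subset F^{n-1})$ in $\F^n$. The group $S_n$ has simple
reflections $s_i=(i,i+1)$, Bruhat order $\le$ and longest element $w_0$. The
$d$th subspace of the flag $uB$ is $\langle e_{u(1)},\dots,e_{u(d)}\rangle$. The
Schubert cells and varieties are $C_u=BuB/B$ and $X_v=\bigcup_{u\le v}C_u$.

A \emph{column} of size $d$ is a $d$-subset $\ka\subset[n]$. Columns of the same
size are listed increasingly and compared entry by entry. The least one is
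$\om_d=[d]$ and the greatest is $\tau_d=w_0\om_d=\{n-d+1,\dots,n\}$. The
Pl\"ucker coordinate $p_\ka(F)$ is the minor on the rows $\ka$ of a matrix whose
columns are a basis of $F^d$. It is a section of a $G$-equivariant line bundle
$L_{\om_d}$ on $\Fl(n)$. For $F\in C_u$ we put $\la_d(F)=u\om_d$.
\end{Nots}

We use the following standard facts; see \cite[Ch.~2]{BB} and \cite[\S1]{Br}.
\begin{itemize}
\item[(F1)] A given reduced word for $v$ contains a reduced word for $u$ if and
only if $u\le v$.
\item[(F2)] If $s$ is a simple reflection and $su>u$, then
\[
u\le v\iff su\le\max(v,sv).
\]
The same holds for multiplication on the right. (This is the lifting property
\cite[Proposition~2.2.7]{BB} for the pair $u$, $\max(v,sv)$.)
\item[(F3)] If $u\le v$, then $u\om_d\le v\om_d$. For a flag $F$, the column
$\la_d(F)$ is the greatest $\ka$ of size $d$ with $p_\ka(F)\ne0$.
\item[(F4)] The map $U\to C_{w_0}$, $b\mapsto bw_0B$, is an isomorphism. Call
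flags $F,F'$ \emph{$i$-adjacent} if they have the same $d$th subspace for all
$d\ne i$. The flags $i$-adjacent to a given flag form a projective line. For
some $u<us_i$, one point of this line lies in $C_u$ and all the others lie in
$C_{us_i}$.
\end{itemize}
By (F3), if $F\in X_v$ and $\ka=v\om_d$, then
\begin{equation}\label{zeros}
p_\ka(F)=0\iff\la_d(F)<\ka,
\qquad\text{and}\qquad
p_{\ka'}(F)=0\ \text{ for }\ka'\nleq\ka .
\end{equation}

\begin{Defs}
Fix a word $\bi=i_1\dots i_r$. We view a subset $J\subset[r]$ as a subword of
$\bi$, and write $w(J)$ for the product of the $s_{i_j}$, $j\in J$, in order.
Let $Z_J$ be the variety of \emph{galleries} $\g=(F_0,\dots,F_r)$ such that
$F_0=eB$, $F_j$ is $i_j$-adjacent to $F_{j-1}$ for $j\in J$, and $F_j=F_{j-1}$
for $j\notin J$. It is an iterated $\PP^1$-bundle, hence irreducible and
projective, and $B$ acts on it diagonally. Put $\proj_k(\g)=F_k$ and
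\[
\RR_J=\{\g\in Z_J\mid F_r=w_0B\},\qquad
L_\bm=L_{\bi,\bm}=\bigotimes_{k=1}^r\proj_k^*L_{\om_{i_k}}^{\otimes m_k}.
\]
Thus $Z_\bi=Z_{[r]}$ and $\RR_\bi=\RR_{[r]}$. We allow $\RR_J$ to be empty, in
which case its spaces of sections are zero.
\end{Defs}

The first lemma is well known.

\begin{Lem}\label{fibres}
For every $J\subset[r]$ there is a permutation $v=\wm(J)$ such that:
\begin{enumerate}
\item $J$ contains a reduced word for $u$ if and only if $u\le v$;
\item $\proj_r:Z_J\to\Fl(n)$ has image $X_v$ and connected fibres.
\end{enumerate}
\end{Lem}

\begin{proof}
For $J=\emptyset$ take $v=e$. Otherwise let $j=\max J$, $s=s_{i_j}$ and
$J'=J\setminus\{j\}$. By induction we have $v'=\wm(J')$, and we set
$v=\max(v',v's)$. For every pair $u<us$, (F2) gives
\begin{equation}\label{pair}
u\le v'\iff us\le v\iff u\le v .
\end{equation}
The word $J$ contains a reduced word for $u$ exactly when $J'$ does. It contains
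one for $us$ exactly when $J'$ contains one for $u$ or for $us$. Both conditions
mean $u\le v'$, so (1) follows from \eqref{pair}.

Let $\Lambda$ be the line of flags $i_j$-adjacent to a flag $F$. By (F4) and
\eqref{pair}, the set $\Lambda\cap X_{v'}$ is nonempty exactly when $F\in X_v$,
and it is then a point or all of $\Lambda$. The fibre of $Z_J$ over $F$ is
isomorphic to the preimage of $\Lambda\cap X_{v'}$ in $Z_{J'}$. Since
$Z_{J'}\to X_{v'}$ is a closed surjection with connected fibres, (2) follows.
\end{proof}

In particular, $\RR_J$ is nonempty if and only if $J$ contains a reduced word
for $w_0$, and it is then connected. If $J$ is reduced, then $\wm(J)=w(J)$ by
(F1). The initial segments $(F_0,\dots,F_k)$ of the galleries in $Z_J$ form a
copy of $Z_{J\cap[k]}$, so $\proj_k(Z_J)=X_{\wm(J\cap[k])}$.

\begin{Lem}[Division]\label{division}
Let $m_k>0$, and let $\bm'$ be obtained from $\bm$ by lowering $m_k$ by one. Let
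$J\subset[r]$, $\ka=\wm(J\cap[k])\,\om_{i_k}$ and $p=\proj_k^*p_\ka$. If
$f\in H^0(\RR_J,L_\bm)$ vanishes at every zero of $p$ in $\RR_J$, then $f=pg$
for a unique $g\in H^0(\RR_J,L_{\bm'})$.
\end{Lem}

\begin{proof}
We first prove this with $\RR_J$ replaced by any open subset of $Z_J$. Choosing
one of the two standard affine lines in each successive $\PP^1$, we cover $Z_J$
by affine spaces with coordinates $(x_j)_{j\in J}$, on which
$F_j=A_1\cdots A_jB$. Here $A_j$ is the identity matrix, except that for
$j\in J$ its block in rows and columns $i_j,i_j+1$ is
\[
\begin{pmatrix}1&0\\x_j&1\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}x_j&1\\1&0\end{pmatrix}.
\]
On such a chart, $p$ is a minor of $A_1\cdots A_k$. It is a nonzero polynomial,
because the chart is dense and $\proj_k(Z_J)$ contains the flag
$\wm(J\cap[k])B$. Each variable occurs in at most one entry of one factor, so by
the Cauchy--Binet formula $p$ has degree at most one in each variable. Hence $p$
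is squarefree, and it generates a radical ideal. By the Nullstellensatz, a
section that vanishes at the zeros of $p$ is locally divisible by $p$. The local
quotients are unique, so they glue.

Now let $\Omega\subset Z_J$ be the open subset where $F_r\in C_{w_0}$. By (F4),
the map
\[
U\times\RR_J\to\Omega,\qquad(b,\g)\mapsto b\g,
\]
is an isomorphism. (This also shows that the fibre $\RR_J$ is reduced as a
scheme.) So $f$ extends to a section $\tilde f$ over $\Omega$, given by
$\tilde f(b\g)=b\cdot f(\g)$. The zero set of $p$ in $Z_J$ is $U$-stable by
\eqref{zeros}. Therefore $\tilde f$ vanishes at the zeros of $p$ in $\Omega$,
and $\tilde f=p\tilde g$ by the first paragraph. Restriction to $\RR_J$ gives
$f=pg$. For uniqueness, suppose that $pg=0$, and extend $g$ to $\Omega$ in the
same way. The extension vanishes on the dense subset where $p\ne0$, so $g=0$.
\end{proof}

\section{Standard tableaux and their first columns}\label{sec-tableaux}

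The following definitions are those of \cite{LM} and \cite{Ba}, with the columns
numbered by a single index.

\begin{Defs}
Let $M=m_1+\dots+m_r$, and let $k_1\le\dots\le k_M$ be the list in which each
$k\in[r]$ appears $m_k$ times. A \emph{tableau of shape $(\bi,\bm)$} is a
sequence $T=\ka_1*\dots*\ka_M$, where $\ka_t$ is a column of size $i_{k_t}$. Its
monomial is the section $p_T=\prod_t\proj_{k_t}^*p_{\ka_t}$ of $L_\bm$.

A \emph{lifting of $T$ in $J$} is a chain
$J=J_0\supset J_1\supset\dots\supset J_M$, with equalities allowed, such that
for every $t\ge1$,
\[
J_t\cap[k_t]\text{ is reduced}\qquad\text{and}\qquad
w(J_t\cap[k_t])\,\om_{i_{k_t}}=\ka_t .
\]
We call $T$ and $p_T$ \emph{standard on $J$} if there is such a lifting. We call
them \emph{$w_0$-standard on $J$} if there is one whose last term, and hence
every term, contains a reduced word for $w_0$. When $J=[r]$ we omit ``on $J$''.
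\end{Defs}

For $M=0$ there is only the empty tableau, with monomial $1$. It is
$w_0$-standard on $J$ exactly when $\RR_J\ne\emptyset$.

Two columns, of any sizes, are called \emph{nested} if one is a subset of the
other.

\begin{Lem}\label{deodhar}
Let $v\in S_n$, and let $\ka$ be a column of size $d$ such that the set
$\E(v,\ka)=\{u\le v\mid u\om_d=\ka\}$ is nonempty.
\begin{enumerate}
\item The set $\E(v,\ka)$ has a greatest element $v^\ka$.
\item If $v\om_l=\tau_l$, and $\ka$ and $\tau_l$ are nested, then
$v^\ka\om_l=\tau_l$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use downward induction on the sum of the entries of $\ka$. If $\ka=\tau_d$,
then $v\om_d=\tau_d$ by (F3), so $v^\ka=v$ and both claims hold.

Otherwise choose $a<n$ with $a\in\ka$ and $a+1\notin\ka$. Put $s=s_a$ and
$y=\max(v,sv)$. If $u\om_d=\ka$, then $u^{-1}(a)\le d<u^{-1}(a+1)$, so $su>u$.
By (F2), the map $u\mapsto su$ is a bijection from $\E(v,\ka)$ to $\E(y,s\ka)$,
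and for $u,u'\in\E(v,\ka)$ we have $u\le u'$ if and only if $su\le su'$. By
induction, (1) holds with $v^\ka=s\,y^{s\ka}$.

In the situation of (2) we have $a\ne n-l$, since otherwise
$a\in\ka\setminus\tau_l$ and $a+1\in\tau_l\setminus\ka$. Thus $s\tau_l=\tau_l$.
It follows that $y\om_l=\tau_l$, and that $s\ka$ and $\tau_l$ are nested. By
induction, $v^\ka\om_l=s\,y^{s\ka}\om_l=s\tau_l=\tau_l$.
\end{proof}

\begin{Nots}\label{first}
Suppose that $M>0$, and let $J\subset[r]$. Put
\[
k=k_1,\qquad d=i_k,\qquad v=\wm(J\cap[k]),
\]
and let $\bm'$ be $\bm$ with $m_k$ lowered by one. For a column $\ka$ of size
$d$ we abbreviate $\proj_k^*p_\ka$ to $p_\ka$. We call $\ka$ \emph{admissible}
if $\E(v,\ka)\ne\emptyset$. In that case Lemma~\ref{fibres}(1) lets us fix a
reduced word $E\subset J\cap[k]$ for $v^\ka$, and we set
\[
J^\ka=E\cup(J\setminus[k])\subset J .
\]
Then $\proj_k(Z_{J^\ka})=X_{v^\ka}$ and $v^\ka\om_d=\ka$. So \eqref{zeros} and
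Lemma~\ref{division} apply to $p_\ka$ on $\RR_{J^\ka}$.
\end{Nots}

\begin{Lem}\label{recursion}
A tableau $\ka*T'$ of shape $(\bi,\bm)$ is standard on $J$ if and only if $\ka$
is admissible and $T'$, of shape $(\bi,\bm')$, is standard on $J^\ka$. The same
is true with ``$w_0$-standard'' in place of ``standard''.
\end{Lem}

\begin{proof}
Placing $J$ in front of a lifting of $T'$ in $J^\ka$ gives a lifting of $\ka*T'$
in $J$ with the same last term.

Conversely, let $(J_t)$ be a lifting of $\ka*T'$ in $J$. In the $w_0$-standard
case, choose it so that $J_M$ contains a reduced word $J_{M+1}$ for $w_0$, append
this word to the chain, and put $k_{M+1}=r$. For $t\ge1$ the word $J_t\cap[k]$ is
reduced, being an initial segment of $J_t\cap[k_t]$. The products
$y_t=w(J_t\cap[k])$ satisfy $v\ge y_1\ge y_2\ge\cdots$ and $y_1\om_d=\ka$. Hence
$\ka$ is admissible and $y_1\le v^\ka$. By (F1) we can choose successively
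reduced words
\[
J^\ka\cap[k]\supset E_1\supset E_2\supset\cdots
\qquad\text{with }w(E_t)=y_t .
\]
The sets $J'_t=E_t\cup(J_t\setminus[k])$ decrease and lie in $J^\ka$, and
$J'_t\cap[k_t]$ has the same length and the same product as $J_t\cap[k_t]$. So
$J^\ka\supset J'_2\supset\dots\supset J'_M$ is a lifting of $T'$. In the
$w_0$-standard case its last term contains $J'_{M+1}$, which is a reduced word
for $w_0$.
\end{proof}

\section{Independence of the $w_0$-standard monomials}\label{sec-independence}

\begin{The}\label{independence}
For all $J\subset[r]$ and $\bm\in\Z_{\ge0}^r$, the monomials of shape
$(\bi,\bm)$ that are $w_0$-standard on $J$ are linearly independent on $\RR_J$.
\end{The}

\begin{proof}
We use induction on $M$. For $M=0$, the monomial $1$ occurs only if
$\RR_J\ne\emptyset$. Let $M>0$, and use Notations~\ref{first}. By
Lemma~\ref{recursion}, a linear relation has the form $\sum_\ka p_\ka g_\ka=0$,
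where $\ka$ is admissible and $g_\ka$ is a linear combination of monomials that
are $w_0$-standard on $J^\ka$. If the relation is nontrivial, choose $\ka$
minimal such that $g_\ka$ has a nonzero coefficient, and restrict to
$\RR_{J^\ka}$. The other terms vanish there by \eqref{zeros}, leaving
$p_\ka g_\ka=0$. By the uniqueness in Lemma~\ref{division}, $g_\ka=0$ on
$\RR_{J^\ka}$. This contradicts the induction hypothesis.
\end{proof}

\section{The other standard monomials vanish on $\RR_\bi$}\label{sec-vanishing}

This is the only step that needs a hypothesis on $\bm$. As in \cite{Ba}, less
than regularity is enough.

\begin{The}\label{vanishing}
Suppose that $m_j>0$ whenever $j$ is the last position of the letter $i_j$ in
$\bi$. If $T$ is standard of shape $(\bi,\bm)$ and $p_T(\g)\ne0$ for some
$\g=(F_0,\dots,F_r)\in\RR_\bi$, then $T$ is $w_0$-standard.
\end{The}

\begin{proof}
Applying Lemma~\ref{recursion} to the columns of $T$ one after another, we obtain
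a lifting with $J_0=[r]$ and $J_t=(J_{t-1})^{\ka_t}$. Put
$v_t=\wm(J_{t-1}\cap[k_t])$ and $u_t=w(J_t\cap[k_t])$. Then $u_t=(v_t)^{\ka_t}$
by construction, and $v_t\ge u_{t-1}$ for $t>1$ by Lemma~\ref{fibres}(1). It
suffices to prove that $u_M=w_0$, that is, $u_M\om_l=\tau_l$ for every
$l\in[n-1]$.

Fix $l$. Since $F_0^l\ne F_r^l$, the letter $l$ occurs in $\bi$. By hypothesis
its last position equals $k_q$ for some $q$. Let $t\ge q$. Then
\[
F_{k_t}^l=F_r^l=\langle e_a\mid a\in\tau_l\rangle .
\]
Let $V$ be the subspace of dimension $i_{k_t}$ in the flag $F_{k_t}$. As
$p_{\ka_t}(F_{k_t})\ne0$, the coordinate projection $V\to\F^{\ka_t}$ is
bijective. If $V\subset F_{k_t}^l$, its surjectivity gives $\ka_t\subset\tau_l$.
If $V\supset F_{k_t}^l$, its injectivity gives $\ka_t\supset\tau_l$. So $\ka_t$
and $\tau_l$ are nested for all $t\ge q$.

The column $\ka_q$ has size $l$, so $u_q\om_l=\ka_q=\tau_l$. If $t>q$ and
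$u_{t-1}\om_l=\tau_l$, then $v_t\om_l=\tau_l$ by (F3), and $u_t\om_l=\tau_l$ by
Lemma~\ref{deodhar}(2). Hence $u_M\om_l=\tau_l$.
\end{proof}

\section{Spanning $H^0(\RR_\bi,L_{\bi,\bm})$}\label{sec-basis}

\begin{The}\label{spanning}
For all $J\subset[r]$ and $\bm\in\Z_{\ge0}^r$, the monomials of shape
$(\bi,\bm)$ that are $w_0$-standard on $J$ span $H^0(\RR_J,L_\bm)$.
\end{The}

\begin{proof}
We use induction on $M$. The case $M=0$ holds because $\RR_J$ is either empty or
connected and projective. Let $M>0$, and use Notations~\ref{first}. For
$\g=(F_0,\dots,F_r)\in\RR_J$ put $\la(\g)=\la_d(F_k)$. This column is admissible,
since $F_k\in X_v$. Choose a total order $\prec$ on the admissible columns that
refines $<$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $\ka$ be admissible, and let
$f\in H^0(\RR_J,L_\bm)$ vanish wherever $\la\prec\ka$. Then there is a linear
combination $h$ of monomials $w_0$-standard on $J$ such that $f-h$ vanishes
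wherever $\la\preceq\ka$.}
\smallskip

Applied to each $\ka$ in increasing order, the claim reduces any section to zero.
So it implies the theorem.

By \eqref{zeros}, we have $\la<\ka$ at every zero of $p_\ka$ in $\RR_{J^\ka}$, so
$f$ vanishes at these points. Lemma~\ref{division} and the induction hypothesis
give
\[
f=p_\ka\sum_{T'}c_{T'}\,p_{T'}\qquad\text{on }\RR_{J^\ka},
\]
where the $T'$ are $w_0$-standard on $J^\ka$. Define
$h=\sum c_{T'}\,p_{\ka*T'}$ on all of $\RR_J$. Its monomials are $w_0$-standard
on $J$ by Lemma~\ref{recursion}, and $f-h$ vanishes on $\RR_{J^\ka}$.

If $\la(\g)\prec\ka$, then $p_\ka(\g)=0$ by (F3), so $f$ and $h$ both vanish at
$\g$.

If $\la(\g)=\ka$, then $F_k\in C_u$ for some $u\in\E(v,\ka)$, so
$F_k\in X_{v^\ka}$. Let $\Phi\subset\RR_J$ be the set of galleries that end with
the same flags $F_k,\dots,F_r$ as $\g$. It is a copy of the fibre of
$Z_{J\cap[k]}$ over $F_k$, so it is projective and connected by
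Lemma~\ref{fibres}. It meets $\RR_{J^\ka}$, because $Z_{J^\ka\cap[k]}$ maps onto
$X_{v^\ka}$. Since $m_j=0$ for $j<k$, the bundle $L_\bm$ is trivial on $\Phi$.
Thus $f-h$ is constant on $\Phi$ and has a zero there, so it vanishes at $\g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{independence} and~\ref{spanning} with $J=[r]$, the
$w_0$-standard monomials form a basis of $H^0(\RR_\bi,L_{\bi,\bm})$. In
particular they are nonzero on $\RR_\bi$. Since $\bm$ is regular,
Theorem~\ref{vanishing} shows that every other standard monomial vanishes on
$\RR_\bi$.
\end{proof}

\begin{Ex}
Let $n=3$, $\bi=1212$ and $\bm=1111$. A gallery in $\RR_\bi$ is determined by the
line $F_1^1=\langle xe_1+ye_2\rangle$, since $F_2^2=F_1^1+\langle e_3\rangle$.
Thus $\RR_\bi\cong\PP^1$, and $L_\bm$ has degree $2$ on it. The $w_0$-standard
tableaux are
\[
1*13*3*23,\qquad 2*13*3*23,\qquad 2*23*3*23,
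\]
and their monomials restrict to $x^2$, $xy$ and $y^2$.
\end{Ex}

\begin{Rem}\label{rem-LM}
The proofs of Theorems~\ref{independence} and~\ref{spanning} remain valid when
$\RR_J$ is replaced by $Z_J$ and ``$w_0$-standard'' by ``standard''. Division on
$Z_J$ is the first paragraph of the proof of Lemma~\ref{division}. We thus
recover \cite[Theorem~1]{LM} over $\F$: the standard monomials form a basis of
$H^0(Z_\bi,L_{\bi,\bm})$. Also, since monomials are defined on all of $Z_\bi$,
Theorem~\ref{spanning} shows that the restriction map
$H^0(Z_\bi,L_{\bi,\bm})\to H^0(\RR_\bi,L_{\bi,\bm})$ is onto for every
$\bm\in\Z_{\ge0}^r$.
\end{Rem}

\begin{Rem}
Lemma~\ref{division} reflects the fact that all fundamental weights of $GL(n)$
are minuscule. In other types an extremal section can vanish to higher order
along a divisor, and the argument does not apply as it stands.
\end{Rem}

\begin{thebibliography}{LLM}

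\bibitem[Ba]{Ba} M.~Balan, \emph{Standard Monomial Theory for desingularized
Richardson varieties in the flag variety $GL(n)/B$}, arXiv:1107.3654.

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter
groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[Br]{Br} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in
Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005,
33--85.

\bibitem[BL]{BL} M.~Brion and V.~Lakshmibai, \emph{A geometric approach to
Standard Monomial Theory}, Represent. Theory \textbf{7} (2003), 651--680.

\bibitem[Es]{Es} L.~Escobar, \emph{Brick manifolds and toric varieties of brick
polytopes}, arXiv:1404.4671.

\bibitem[Ho]{Ho} W.~V.~D.~Hodge, \emph{Some enumerative results in the theory of
forms}, Proc. Cambridge Philos. Soc. \textbf{39} (1943), 22--30.

\bibitem[LL]{LL} V.~Lakshmibai and P.~Littelmann, \emph{Richardson varieties and
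equivariant $K$-theory}, J. Algebra \textbf{260} (2003), 230--260.

\bibitem[LLM]{LLM} V.~Lakshmibai, P.~Littelmann and P.~Magyar, \emph{Standard
Monomial Theory for Bott-Samelson varieties}, Compositio Math. \textbf{130}
(2002), 293--318.

\bibitem[LM]{LM} V.~Lakshmibai and P.~Magyar, \emph{Standard Monomial Theory for
Bott-Samelson varieties of $GL(n)$}, Publ. Res. Inst. Math. Sci. \textbf{34}
(1998), 229--248. Numbering as in arXiv:alg-geom/9703020.

\bibitem[LS]{LS} V.~Lakshmibai and C.~S.~Seshadri, \emph{Geometry of $G/P$. V},
J. Algebra \textbf{100} (1986), 462--557.

\bibitem[Li]{Li} P.~Littelmann, \emph{Contracting modules and standard monomial
theory for symmetrizable Kac-Moody algebras}, J. Amer. Math. Soc. \textbf{11}
(1998), 551--567.

\bibitem[LiS]{LiS} P.~Littelmann and C.~S.~Seshadri, \emph{A Pieri-Chevalley type
formula for $K(G/B)$ and standard monomial theory}, in Studies in memory of Issai
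Schur, Progr. Math. 210, Birkh\"auser, 2003.

\end{thebibliography}

\end{document}
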